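\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcounter{dummy} \numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{example}[dummy]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fol}{Fol}

\title{Geodesible foliations and Reeb flows are not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

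\begin{document}

\begin{abstract}
We study when a smooth foliation of a closed manifold is totally geodesic for some smooth Riemannian metric. For every leaf dimension and every codimension at least four, we give manifolds on which these foliations form a complete analytic set. They can therefore be characterized neither by a Borel condition nor by the absence of obstructions that can be checked in a Borel way. The same holds for foliations by minimal submanifolds, and for Reeb flows and steady Euler flows in any $C^\infty$-neighborhood of the Hopf flow of $\Sp^{2n+1}$, $n\geq 2$. We also show that the closure in Sullivan's theorem on tangent homologies cannot be replaced by any countable iteration of limits of sequences, and we construct a smooth flow that is geodesible in class $C^r$ for all finite $r$ but not in class $C^\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

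A foliation $\calF$ of a manifold $M$ is called \emph{geodesible} if its leaves are totally geodesic for some Riemannian metric. The problem of recognizing such foliations goes back to Gluck \cite{Glu80} and to Johnson and Whitt \cite{JoWh80}. For one-dimensional leaves, Sullivan \cite{Sul78} gave a dual formulation in terms of currents. Codimension one was settled by Carri\`ere and Ghys \cite{CaGh81,Ghy83}, Cairns and Ghys studied two-dimensional foliations of four-manifolds \cite{CaGh86}, and Cairns developed a general structure theory \cite{Cai86}. In arbitrary dimension and codimension, Chitour, Grong, Jean and Kokkonen \cite{CGJK19} solved the problem when the orthogonal complement $D$ of the leaves is prescribed and completely controllable: a metric exists exactly when a horizontal holonomy group preserves an inner product. To obtain a criterion for geodesibility itself, one would have to eliminate the choice of $D$. We show that this is impossible.

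The precise meaning of this statement comes from descriptive set theory. The smooth foliations of a closed manifold form a Polish space, and a criterion that combines countably many continuous tests defines a Borel subset of it. A more generous kind of criterion asks for the absence of an obstruction, such as an invariant set, a measure or a sequence of chains with some Borel property. It defines a coanalytic set. We prove that for all $p\geq1$ and $q\geq4$, the geodesible foliations of dimension $p$ on $\Sp^5\times\T^{p+q-5}$ or $\T^{p+q}$ form a \emph{complete analytic} set. Such a set is neither Borel nor coanalytic. The same holds for foliations whose leaves can be made minimal, which were studied by Rummler, Sullivan and Haefliger \cite{Rum79,Sul79,Hae80}. Our method does not reach codimensions two and three.

The difficulty is already present among integrable perturbations of the Hopf flow. To each tree $T$ on $\N$ we associate, continuously, a volume-preserving vector field $X_T$ on $\Sp^{2n+1}$, $n\geq2$, which is as $C^\infty$-close to the Hopf field as we wish. If $T$ has an infinite branch, then $X_T$ is a reparametrized Reeb field of a standard contact structure. Otherwise $X_T$ is not geodesible, and it does not solve the stationary Euler equations for any metric. Hence Reeb flows and steady Euler flows have no Borel characterization either. Homological characterizations of these classes are given in \cite{PRT21}. Like Sullivan's theorem, they involve the closure of a space of currents. Our result shows that the closure in Sullivan's theorem cannot be reached by limits of sequences, even if one iterates them along any fixed countable ordinal.

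The construction turns the problem into one about a truss in the plane. An invariant one-form adapted to $X_T$ gives a map of a triangle into $\R^2$ that preserves the directions of the edges of a given infinite graph. A small defect in the top edge must then be passed down the graph to a side of the triangle, where smoothness requires it to vanish to infinite order. Nearly straight joints act as levers that weaken the defect, and the tree prescribes their strength.

Several ingredients are classical. Maps preserving edge directions are the parallel redrawings of rigidity theory, and their duality with stresses is the principle of virtual work, see \cite{Whi96}. Torus-invariant stabilizing forms were used systematically by Cieliebak and Volkov \cite{CiVo15}. Reductions from trees underlie the anti-classification theorems of Foreman, Rudolph and Weiss \cite{FRW11} and of Foreman and Gorodetski \cite{FoGo22}, which concern conjugacy of dynamical systems. Closer in spirit to our result is the theorem of Kaufman and Solovay that the closed sets of uniqueness for trigonometric series do not form a Borel set. Transfinite sequential closures appear there as well, see \cite{KeLo87}.

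The paper is organized as follows. In Section~\ref{sec:Truss} we construct a family of vector fields from weighted trusses and determine exactly which of them are geodesible (Theorem~\ref{th:Criterion}). In Section~\ref{sec:Complexity} we deduce the results on flows (Theorem~\ref{th:Flows}), on foliations of any dimension (Theorem~\ref{th:Foliations}) and on tangent homologies (Theorem~\ref{th:Sullivan}). Section~\ref{sec:Examples} contains an explicit example with loss of smoothness and transfers the construction to other manifolds, including all closed oriented manifolds of odd dimension at least five.

\subsection{Notation and conventions}
All objects are $C^\infty$ unless stated otherwise, and spaces of them carry the $C^\infty$ topology. A function is \emph{flat} on a set if it vanishes there with all its derivatives. We write $|w|$ for the length of a word $w$ and $w|k$ for its first $k$ letters.

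A subset of a Polish space is \emph{analytic} if it is the projection of a Borel subset of a product with another Polish space, and \emph{coanalytic} if its complement is analytic. An analytic set $A$ is \emph{complete} if every analytic subset of $\N^\N$ is a continuous preimage of $A$. A complete analytic set is not coanalytic, hence not Borel. We refer to \cite{Kec95} for these notions.

\section{Flows on spheres and planar trusses} \label{sec:Truss}

\subsection{Characteristic forms}
Let $X$ be a vector field without zeros. We call it \emph{geodesible} if its orbit foliation is geodesible, and \emph{conformally Reeb} if it is the product of a positive function and the Reeb field of a contact form. We call it \emph{Eulerisable} if, for some metric, $X$ is divergence free and $\nabla_XX$ is a gradient.

\begin{definition}
A one-form $\alpha$ with $\alpha(X)>0$ is \emph{characteristic} for $X$ if $\iota_Xd\alpha=0$, and \emph{weakly characteristic} if $\iota_Xd\alpha$ is closed.
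\end{definition}

Thus $X$ is conformally Reeb if and only if it has a characteristic contact form. The next lemma is well known \cite{Wad75,Sul78,PRT21}.

\begin{lemma} \label{lemma:Forms}
\begin{enumerate}[\rm (a)]
\item $X$ is geodesible if and only if it has a characteristic form.
\item If $X$ preserves a volume form and has a characteristic form, it is Eulerisable. If $X$ is Eulerisable, it has a weakly characteristic form.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the identity $(\nabla_YY)^\flat=\iota_YdY^\flat+\frac12d|Y|^2$. Applied to $X/|X|$ in (a) and to $X$ in (b), it gives the required forms. Conversely, let $\alpha$ be characteristic, and let $\g^D$ be a metric on $D=\ker\alpha$, extended by $\g^D(X,\cdot)=0$. For the metric $\alpha^2+\g^D$, the unit field $X/\alpha(X)$ is dual to $\alpha$, hence geodesic. For the metric $\alpha^2/\alpha(X)+\g^D$ we have $X^\flat=\alpha$, so $\nabla_XX$ is a gradient, and any volume form is obtained by rescaling $\g^D$.
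\end{proof}

Let $n\geq2$ and write the points of $\Sp^{2n+1}$ as $(z_0,z_1,z_2)\in\C\times\C\times\C^{n-1}$. The torus $\T^3$ acts by rotating the three components. Denote its generators by $Z_j$, and put $s_j=|z_j|^2$ and $\lambda_j=\mathrm{Im}(\bar z_j\cdot dz_j)$, so that $\lambda_i(Z_j)=\delta_{ij}s_j$. The Hopf field is $Z=Z_0+Z_1+Z_2$, and the standard contact form is $\alpha_{\rm st}=\lambda_0+\lambda_1+\lambda_2$. The map $\mu=(s_1,s_2)$ sends the sphere onto the triangle
\[\Delta=\{(x,y)\,:\,x\geq0,\ y\geq0,\ x+y\leq1\}.\]
We regard functions on the plane as functions on the sphere through $\mu$. A one-form $\eta=\eta_1dx+\eta_2dy$ on the plane defines the vector field
\begin{equation} \label{Xeta}
X=Z+\eta_1Z_1+\eta_2Z_2,
\end{equation}
which is $\T^3$-invariant and preserves the round volume. If $\alpha$ is a $\T^3$-invariant one-form and $a_j=\alpha(Z_j)$, Cartan's formula gives
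\begin{equation} \label{Cartan}
\iota_Xd\alpha=-d(\alpha(Z))-\eta_1\,da_1-\eta_2\,da_2 .
\end{equation}

\subsection{Trusses and stresses}
Let $W$ be the set of finite words in the letters $0,1,2,3$, and let $W^*$ be the set of non-empty ones. Put $f_i(x,y)=\frac14(x+i,y)$ and $f_w=f_{w_1}\circ\dots\circ f_{w_k}$ for $w=w_1\dots w_k$. These maps send $\Delta$ into itself. Let $L_w,O_w,R_w$ be the images under $f_w$ of
\[L=(\tfrac18,\tfrac1{16}),\qquad O=(\tfrac12,\tfrac1{16}),\qquad R=(\tfrac78,\tfrac1{16}).\]
Write $N_{wi}=L_w$ for $i=0,1$ and $N_{wi}=R_w$ for $i=2,3$. Given small positive \emph{weights} $t=(t_w)_{w\in W^*}$, define
\[P_w=O_w+t_w(N_w-O_w),\qquad \pi(w)=\prod_{j=1}^{|w|}t_{w|j},\]
with $\pi(\emptyset)=1$.

\begin{definition}
The \emph{cell} of $w\in W$ consists of the four \emph{legs} $[N_{wi},P_{wi}]$ and the eight \emph{arms} $[P_{wi},L_{wi}]$, $[P_{wi},R_{wi}]$, where $0\leq i\leq3$. The \emph{truss} is the union of all cells and of the edge $e_0=[L,R]$. The edges of the cell of $w$ and the vertices $L_w,R_w,P_{wi}$ have \emph{generation} $|w|$. The edge $e_0$ has generation $0$.
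\end{definition}

The truss consists of two binary trees hanging from the ends of $e_0$. The children of $L_w$ are $P_{w0},P_{w1}$, those of $R_w$ are $P_{w2},P_{w3}$, and those of $P_w$ are $L_w,R_w$. Its infinite descending paths from $L$ or $R$ correspond to infinite words $\omega$, through
\begin{equation} \label{Path}
V_{2k}=N_{\omega|(k+1)},\qquad V_{2k+1}=P_{\omega|(k+1)},\qquad k\geq0 .
\end{equation}
Both of these vertices have generation $k$. The truss accumulates on the whole side $I=[0,1]\times\{0\}$ of $\Delta$. Whatever the weights are, the legs of every cell have exactly three directions, namely
\begin{equation} \label{Directions}
(0,1),\qquad(16,-3),\qquad(16,3).
\end{equation}

For an edge $e=[P,Q]$ of length $|e|$, let $u_e$ be the affine function with $u_e(P)=-1$, $u_e(Q)=1$ and level lines perpendicular to $e$. Given $\rho>0$, let $D_e$ be the closed rhombus of points whose distance to the line through $e$ is at most $\rho|e|(1-|u_e|)$. Fix a smooth function $\psi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[\frac14,\infty)$. Let $\Omega$ be the interior of $\Delta\cap\{y<\frac18\}$.

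In this section, $c,C,C_r$ denote positive constants that do not depend on the weights, on the generation, or on the parameter $\eps$ introduced below.

\begin{lemma} \label{lemma:Geometry}
There are $t_0,\rho>0$ such that the following holds for all weights in $(0,t_0]$.
\begin{enumerate}[\rm (a)]
\item An edge of generation $k$ has length between $c4^{-k}$ and $C4^{-k}$. The rhombi lie in $\Omega$, and two of them meet at most in a common endpoint of their edges.
\item The sine of the angle between any arm and any leg is at least $c$. The sine of the angle between the two arms at $P_w$ lies between $ct_w$ and $Ct_w$.
\item For each vertex $V$, of generation $k$, there is $\varphi_V\in C^\infty_c(\Omega)$ with $\|\varphi_V\|_{C^r}\leq C_r4^{kr}$ for all $r$, such that on the rhombus of each edge $e=[P,Q]$,
\[\varphi_P=1-\psi(u_e),\qquad\varphi_Q=\psi(u_e),\qquad\varphi_V=0\quad\text{for }V\neq P,Q.\]
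\end{enumerate}
\end{lemma}
\begin{proof}
Allow the weights to vanish for the moment. The cell of $w$ is the image under $f_w$ of a figure that depends only on $t_{w0},\dots,t_{w3}$, and does so continuously. This figure lies in $\Omega$ and in the rectangle $[\frac1{32},\frac{31}{32}]\times[\frac1{64},\frac1{16}]$, whose top side it meets only at $L$ and $R$. For zero weights, the arms are non-overlapping segments of the bottom side, and any two edges of the truss meet at most in a common endpoint.

The images of the rectangle show that the cell of $w$ has distance at least $c4^{-|w|}$ from every other cell except its parent and its children. It also has such a distance from the complement of $\Omega$. Up to translation and scaling by $4^k$, the part of the truss near an edge of generation $k$ therefore belongs to one of finitely many continuous families of finite graphs, each depending on finitely many weights. For small $t_0$ these graphs remain embedded. By compactness of $[0,t_0]$, adjacent edges make an angle at least $c$, and an edge of generation $k$ has distance at least $c4^{-k}$ from all edges not adjacent to it. This gives (a) for small $\rho$.

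For small $t_0$ the arms are nearly horizontal, while the legs have the directions \eqref{Directions}. The triangle $L_wP_wR_w$ has sides comparable to $4^{-|w|}$ and height $\frac3{16}t_w4^{-|w|}$ over its base $[L_w,R_w]$. This proves (b).

For (c), let $e_1,e_2,e_3$ be the edges at $V$, and let $\psi_i$ be the function, $\psi(u_{e_i})$ or $1-\psi(u_{e_i})$, that is prescribed on $D_{e_i}$. Take $\varrho=c'4^{-k}$, with $c'$ a constant so small that the disc $B(V,2\varrho)$ lies in $\Omega$, meets no other rhombus, and has all $\psi_i=1$ on it. Choose $\beta$ supported in this disc and equal to $1$ on $B(V,\varrho)$. The set $(D_{e_i}\cap\operatorname{supp}\psi_i)\setminus B(V,\varrho)$ has distance at least $c4^{-k}$ from all other rhombi and from the complement of $\Omega$. Choose $\theta_i\in C_c^\infty(\Omega)$ equal to $1$ on this set and to $0$ on all other rhombi. By mollifying indicator functions, we can choose $\beta$ and $\theta_i$ with $C^r$ norms at most $C_r4^{kr}$. Then $\varphi_V=\beta+(1-\beta)\sum_i\theta_i\psi_i$ has the stated properties.
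\end{proof}

Let $\eps>0$ be small. We attach to each vertex $V$ a covector $\ell_V$, its \emph{stress}. Put $\ell_L=\ell_R=dy+\eps\,dx$. If $V$ has children $V',V''$, define their stresses by
\begin{equation} \label{Stress}
\ell_V=\ell_{V'}+\ell_{V''},\qquad\ell_{V'}(V'-V)=0,\qquad\ell_{V''}(V''-V)=0 .
\end{equation}
These equations have a unique solution, since the two edges are not parallel.

\begin{lemma} \label{lemma:Stress}
There is a constant $K\geq1$, independent of the weights and of small $\eps$, such that
\[K^{-|w|-1}\leq\pi(w)\,|\ell_V|\leq K^{|w|+1}\qquad\text{for }V\in\{L_w,R_w,P_{w0},\dots,P_{w3}\}.\]
Moreover, $|\ell_V(\tau)|\geq c|\ell_V|$ if $\tau$ is a unit vector pointing from $V$ to a child.
\end{lemma}
\begin{proof}
The covector $\ell_V$ annihilates the edge from the parent of $V$, or a nearly horizontal direction if $V=L,R$. The last assertion thus follows from Lemma~\ref{lemma:Geometry}~(b) and \eqref{Directions}. Evaluating \eqref{Stress} on the unit vector $\tau$ pointing to $V''$, we get
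\[|\ell_V(\tau)|=|\ell_{V'}|\sin\angle V'VV''.\]
Hence $|\ell_{V'}|/|\ell_V|$ is comparable to $1/t_w$ if $V=P_w$, and to $1$ if $V=L_w$ or $R_w$. The estimate follows by multiplying these ratios along a path.
\end{proof}

\subsection{The vector field of a truss}
Fix a smooth function $m$ on $(-1,1)$ with $0<m(u)\leq2(1-|u|)$, equal to $1$ on $[-\frac14,\frac14]$ and to $1-|u|$ near $\pm1$. Fix an even function $\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. Put $G(v)=e^{-1/v^2}$, $G(0)=0$, and
\[H(u,v)=G(v)\,\chi\big(v/m(u)\big)\ \text{ if }|u|<1,\qquad H(u,v)=0\ \text{ if }|u|\geq1 .\]
The function $H$ is smooth on $\R^2$. Indeed, on the set $|v|\leq m(u)$, each derivative of the second factor grows at most like a power of $1/m(u)$, while each derivative of $G$ is $O(m(u)^j)$ for all $j$. Note that
\begin{equation} \label{Hpsi}
H_u(u,v)\,\psi'(u)=0 .
\end{equation}

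For an edge $e=[P,Q]\neq e_0$, let $\nu_e$ be a covector of norm $4/(\rho|e|)$ that annihilates $Q-P$. Its sign will play no role. For the top edge we introduce a defect by setting
\[\nu_{e_0}=\frac4{\rho|e_0|}(dy+\eps\,dx).\]
For every edge $e=[P,Q]$, define the following function of $\xi\in\R^2$ and one-form on $\R^2$:
\begin{align*}
v_e(\xi)&=\nu_e(\xi-P)-\nu_e(Q-P)\,\psi(u_e(\xi)),\\
\eta^e&=H_u(u_e,v_e)\,du_e+H_v(u_e,v_e)\,\nu_e .
\end{align*}
The pair $(u_e,v_e)$ is a global coordinate system in which $P=(-1,0)$ and $Q=(1,0)$. It is affine unless $e=e_0$.

The function $H(u_e,v_e)$ and the form $\eta^e$ are supported in $D_e$. For $e\neq e_0$ this follows from the choice of $|\nu_e|$, with a factor $2$ to spare. For $e_0$ it holds when $\eps$ is small, because $v_{e_0}$ differs from its value at $\eps=0$ by at most $C\eps(1-|u_{e_0}|)$ on the strip $|u_{e_0}|\leq1$. We call $\{|u_e|<1,\ |v_e|<\frac12m(u_e)\}$ the \emph{core} of $e$. On the core,
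\begin{equation} \label{Core}
\eta^e=G'(v_e)\,\nu_e .
\end{equation}

Writing $k(e)$ for the generation of $e$, we set
\[\eta=\eps\sum_e2^{-k(e)^2}\eta^e,\qquad h=\eps\sum_e2^{-k(e)^2}H(u_e,v_e),\]
and we let $X^t$ be the vector field \eqref{Xeta} defined by $\eta$. There are at most $13\cdot4^k$ edges of generation $k$, and for these $\eta^e$ and $H(u_e,v_e)$ have $C^r$ norms at most $C_r4^{k(r+1)}$. So both series converge in every $C^r$, uniformly in $t$. Their sums vanish outside $\Omega$ and have $C^r$ norms at most $C_r\eps$. Each term depends continuously on finitely many weights. Consequently $t\mapsto X^t$ is continuous for the product topology on the weights, and $X^t\to Z$ in $C^\infty$ as $\eps\to0$, uniformly in $t$.

\subsection{Computation of characteristic forms}
Put $t_*=\min\{t_0,(32K)^{-1}\}$, and let $U$ be the invariant open subset $\{s_2<\frac18\}$ of the sphere.

\begin{theorem} \label{th:Criterion}
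For every sufficiently small $\eps>0$ and all weights $t\in(0,t_*]^{W^*}$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item There is an infinite word $\omega$ with $\pi(\omega|k)^{1/k}\to0$ as $k\to\infty$.
\item $X^t$ has a characteristic contact form whose kernel is isotopic to the standard contact structure.
\item The restriction of $X^t$ to $U$ has a weakly characteristic form.
\end{enumerate}
\end{theorem}

Clearly (ii) implies (iii). That (i) implies (ii) is contained in the next proposition.

\begin{proposition} \label{prop:Existence}
For sufficiently small $\eps$, all weights in $(0,t_*]$ and every infinite word $\omega$, the field $X^t$ has a characteristic contact form $\alpha$ of class $C^1$, equal to $\alpha_{\rm st}$ outside $U$. This form is of class $C^r$ if
\begin{equation} \label{Regularity}
\limsup_{k\to\infty}\pi(\omega|k)^{1/k}<4^{-r-1}K^{-1}.
\end{equation}
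If it is smooth, its kernel is isotopic to $\ker\alpha_{\rm st}$.
\end{proposition}
\begin{proof}
Let $V_0,V_1,\dots$ be the path \eqref{Path}. Let $A_j\in\R^2$ be the vector that satisfies $\ell_{V_j}(A_j)=1$ and is parallel to the edge from $V_j$ to its child off the path. By Lemma~\ref{lemma:Stress} it exists, and
\[|A_{2k}|+|A_{2k+1}|\leq CK^k\pi(\omega|k).\]
By \eqref{Stress} we also have $\ell_{V_{j+1}}(A_j)=1$. Define maps of the plane by
\[b=\pm\tfrac34\eps\sum_{j\geq0}\varphi_{V_j}A_j,\qquad a=\id+b,\]
with the plus sign if $V_0=L$ and the minus sign if $V_0=R$. Lemma~\ref{lemma:Geometry}~(c) gives
\[\|b\|_{C^r}\leq C_r\,\eps\sum_{k\geq0}(4^rK)^k\pi(\omega|k).\]
Since $16Kt_*\leq\frac12$, the series for $b$ converges in $C^2$ and $\|b\|_{C^2}\leq C\eps$. Under \eqref{Regularity} it converges in $C^{r+1}$. The map $b$ vanishes outside $\Omega$.

We claim that
\begin{equation} \label{Parallel}
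\nu_e\big(a(Q)-a(P)\big)=0\qquad\text{for every edge }e=[P,Q].
\end{equation}
For $e_0$, this holds since $\ell_L(R-L)=\frac34\eps$ and $\ell_L(b(R)-b(L))=-\frac34\eps$. For any other edge, we must check that $b(Q)-b(P)$ is parallel to $e$. If $e=[V_j,V_{j+1}]$, this follows from $\ell_{V_{j+1}}(A_{j+1}-A_j)=0$. If $e$ leaves the path at $V_j$, it follows from the choice of $A_j$. In the remaining cases $b(P)=b(Q)=0$.

On $D_e$ we have $a=\id+b(P)+\psi(u_e)B$, with $B=b(Q)-b(P)$. By \eqref{Parallel}, $\nu_e(B)=-\nu_e(Q-P)$. Using \eqref{Hpsi}, we obtain
\begin{align*}
\eta^e_1\,da_1+\eta^e_2\,da_2&=\eta^e+\eta^e(B)\,\psi'(u_e)\,du_e\\
&=H_u\,du_e+H_v\big(\nu_e-\nu_e(Q-P)\,\psi'(u_e)\,du_e\big)=d\big(H(u_e,v_e)\big).
\end{align*}
The first and last expressions vanish outside $D_e$. Summing over the edges gives
\begin{equation} \label{Exact}
\eta_1\,da_1+\eta_2\,da_2=dh .
\end{equation}

Write $b=(b_1,b_2)$, put $b_0=-h-b_1-b_2$, and define
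\[\alpha=\alpha_{\rm st}+\sum_{j=0}^2\frac{b_j}{s_j}\,\lambda_j .\]
On the plane, $s_j$ is an affine function and $b_j$ vanishes on its zero line. Division by $s_j$ therefore costs at most one derivative. So $\|\alpha-\alpha_{\rm st}\|_{C^1}\leq C\eps$, and $\alpha$ is of class $C^r$ under \eqref{Regularity}. The form $\alpha$ is invariant, with $\alpha(Z)=1-h$, $\alpha(Z_1)=a_1$ and $\alpha(Z_2)=a_2$. Equations \eqref{Cartan} and \eqref{Exact} give $\iota_{X^t}d\alpha=0$. For small $\eps$ we have $\alpha(X^t)>0$, and all forms on the segment from $\alpha_{\rm st}$ to $\alpha$ are contact forms. The last assertion follows from Gray's stability theorem \cite[Theorem~2.2.2]{Gei08}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Criterion}]
It remains to show that (iii) implies (i). Let $\alpha$ be weakly characteristic on $U$. By restricting to the invariant sphere $\{z_2\in\C\times\{0\}\}$ we may assume that $n=2$, and by averaging we may assume that $\alpha$ is $\T^3$-invariant. A smooth $\T^3$-invariant function on $\C^3$ is a smooth function of $s_0,s_1,s_2$ \cite{Sch75}. Hence $a=(\alpha(Z_1),\alpha(Z_2))$ is a smooth map on $\Delta\cap\{y<\frac18\}$, up to the boundary. By \eqref{Cartan},
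\begin{equation} \label{Closed}
d\eta_1\wedge da_1+d\eta_2\wedge da_2=0\quad\text{on }\Omega.
\end{equation}
Over the vertex $(0,0)$ we have $Z_1=Z_2=0$. Over $(1,0)$ we have $Z_2=0$ and $Z_1=X^t$. Thus
\begin{equation} \label{Corners}
a(0,0)=(0,0),\qquad a(1,0)=(\kappa,0)\quad\text{with }\kappa>0 .
\end{equation}

\emph{Step 1: the map $a$ satisfies \eqref{Parallel}.} On the core of an edge $e$, equations \eqref{Core} and \eqref{Closed} give $G''(v_e)\,dv_e\wedge d(\nu_e\circ a)=0$. Since $G''$ has finitely many zeros, $dv_e\wedge d(\nu_e\circ a)=0$ on the whole core. Hence $\nu_e\circ a$ is constant along the curve $\{v_e=0,\ |u_e|\leq1\}$, which joins the ends of $e$. If $e$ is a leg of direction $\tau$, we also see that the function
\[F_\tau=\det(\tau,Da\cdot\tau)=\tau_1^2\,\partial_xa_2+\tau_1\tau_2\,(\partial_ya_2-\partial_xa_1)-\tau_2^2\,\partial_ya_1\]
vanishes on the core of $e$.

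\emph{Step 2: the map $b=\kappa^{-1}a-\id$ is flat on $I$.} Let $\tau$ be one of the vectors \eqref{Directions} and let $\xi\in I$. For every $k$ there is a leg of generation $k$ and direction $\tau$ within distance $C4^{-k}$ of $\xi$. Its core contains a disc of radius $c4^{-k}$, on which $F_\tau=0$. Suppose that $F_\tau$ is not flat at $\xi$, and let $j$ be its order of vanishing. Then $4^{kj}F_\tau(\xi+4^{-k}\,\cdot\,)$ converges to a non-zero homogeneous polynomial, uniformly on bounded sets. Along a subsequence the rescaled discs converge to a disc of radius $c$, and the polynomial vanishes there. This is impossible, so $F_\tau$ is flat on $I$.

A binary quadratic form is determined linearly by its values on three pairwise non-parallel vectors. Therefore $\partial_xa_2$, $\partial_ya_1$ and $\partial_xa_1-\partial_ya_2$ are flat on $I$. So are
\[\partial_y(\partial_xa_1)=\partial_x(\partial_ya_1),\qquad\partial_x(\partial_xa_1)=\partial_x(\partial_xa_1-\partial_ya_2)+\partial_y(\partial_xa_2).\]
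Since $I$ is a segment, there is a constant $\kappa'$ such that $Da-\kappa'\id$ is flat on $I$. By \eqref{Corners}, $\kappa'=\kappa$ and $b$ is flat on $I$.

\emph{Step 3: following the defect down the truss.} For a vertex $V$, put $\sigma_V=\ell_V(b(V))$. If $V'$ is a child of $V$, Step~1 gives $\ell_{V'}(b(V'))=\ell_{V'}(b(V))$. With \eqref{Stress}, we get
\[\sigma_V=\sigma_{V'}+\sigma_{V''}.\]
For the top edge, Step~1 gives $\sigma_R-\sigma_L=-\ell_L(R-L)=-\frac34\eps$. Start from a vertex $V_0\in\{L,R\}$ with $\sigma_{V_0}\neq0$, and always pass to a child with the larger value of $|\sigma|$. This defines a path \eqref{Path}, and hence a word $\omega$, with $|\sigma_{V_{2k}}|\geq4^{-k}|\sigma_{V_0}|$.

The vertex $V_{2k}$ lies at height $4^{-k}/16$ above $I$. By Step~2, for every $r$ there is a number $M_r$ with $|b(V_{2k})|\leq M_r4^{-kr}$ for all $k$. Lemma~\ref{lemma:Stress} now yields
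\[4^{-k}|\sigma_{V_0}|\leq|\ell_{V_{2k}}|\,|b(V_{2k})|\leq\frac{K^{k+1}M_r4^{-kr}}{\pi(\omega|k)}.\]
Hence $\limsup_k\pi(\omega|k)^{1/k}\leq4^{1-r}K$ for every $r$, which proves (i).
\end{proof}

\section{Three characterization problems} \label{sec:Complexity}

\subsection{Geodesible, Reeb and Euler flows}
A \emph{tree} is a set of finite sequences of natural numbers that contains the empty sequence and is closed under taking initial segments. The trees form a compact metrizable space $\Tr$, with the topology of pointwise convergence of indicator functions. A tree is \emph{ill-founded} if it contains all finite initial segments of some infinite sequence, and \emph{well-founded} otherwise. The ill-founded trees form a complete analytic set \cite[Theorem~27.1]{Kec95}.

\begin{theorem} \label{th:Flows}
Let $n\geq2$ and let $\mathcal U$ be a $C^\infty$-neighborhood of the Hopf field of $\Sp^{2n+1}$. There is a continuous map $T\mapsto X_T$ from $\Tr$ to $\mathcal U$, with values in the volume-preserving $\T^3$-invariant fields without zeros, that has the following properties.
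\begin{enumerate}[\rm (a)]
\item If $T$ is ill-founded, $X_T$ is conformally Reeb for a contact structure isotopic to the standard one. In particular, it is geodesible and Eulerisable.
\item If $T$ is well-founded, $X_T$ has no weakly characteristic form, even on $U$. In particular, it is neither geodesible nor Eulerisable.
\end{enumerate}
\end{theorem}
\begin{proof}
Every word $w\in W$ can be written uniquely as $0^{n_1}i_1\cdots0^{n_j}i_j0^{l}$, with non-zero letters $i_1,\dots,i_j$ and exponents $n_1,\dots,n_j,l\geq0$. Let $d_T(w)$ be the length of the longest initial segment of $(n_1,\dots,n_j)$ that belongs to $T$. Define
\begin{equation} \label{Weights}
t_w=t_*\,2^{-d_T(w)},\qquad X_T=X^t,
\end{equation}
with $\eps$ so small that Theorem~\ref{th:Criterion} applies and all $X^t$ lie in $\mathcal U$. Each $t_w$ is a locally constant function of $T$, so $T\mapsto X_T$ is continuous.

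For an infinite word $\omega$, the sequence $d_T(\omega|k)$ is non-decreasing. The geometric means $\pi(\omega|k)^{1/k}$ therefore tend to zero if and only if $d_T(\omega|k)\to\infty$. This happens exactly when $\omega=0^{n_1}i_10^{n_2}i_2\cdots$ has infinitely many non-zero letters and all $(n_1,\dots,n_j)$ belong to $T$. So condition (i) of Theorem~\ref{th:Criterion} holds if and only if $T$ is ill-founded. We conclude by that theorem and Lemma~\ref{lemma:Forms}.
\end{proof}

\begin{corollary} \label{cor:Flows}
In the space of vector fields without zeros on $\Sp^{2n+1}$, $n\geq2$, the geodesible fields, the conformally Reeb fields and the Eulerisable fields each form a complete analytic set. None of these sets is Borel in any neighborhood of the Hopf field.
\end{corollary}
\begin{proof}
Each set is the projection of a Borel set of pairs, consisting of a vector field and either a one-form, or a metric and a pressure function. So it is analytic. Its preimage under $T\mapsto X_T$ is the set of ill-founded trees.
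\end{proof}

\begin{remark}
Let $X$ be a vector field on the sphere and let $D$ be a contact structure transverse to it. The horizontal holonomy criterion \cite[Proposition~4.1]{CGJK19} expresses the existence of a metric for which the orbits are geodesics orthogonal to $D$ as one differential equation in $X$ and $D$. The pairs $(X,D)$ satisfying it thus form a Borel set. Its projection is the set of conformally Reeb fields, which is not Borel. All of the complexity therefore lies in the choice of $D$.
\end{remark}

\subsection{Totally geodesic and minimal foliations}
For a closed manifold $M$, let $\Fol_p(M)$ be the Polish space of integrable subbundles of $TM$ of rank $p$. A foliation is \emph{taut} if its leaves are minimal submanifolds for some metric. Geodesible foliations are taut.

\begin{theorem} \label{th:Foliations}
Let $p\geq1$, $q\geq4$ and $M=\Sp^5\times\T^{p-1}\times\T^{q-4}$. The geodesible foliations and the taut foliations each form a complete analytic subset of $\Fol_p(M)$.

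In particular, neither set is Borel. Moreover, there is no Polish space $\mathcal O$ with a Borel set $\mathcal R\subseteq\Fol_p(M)\times\mathcal O$ such that $\calF$ fails to be geodesible, or fails to be taut, exactly when $(\calF,o)\in\mathcal R$ for some $o\in\mathcal O$.
\end{theorem}
\begin{proof}
Both sets are projections of closed sets of pairs $(\calF,\g)$, hence analytic. Let $\partial_1,\dots,\partial_{p-1}$ be the coordinate fields of $\T^{p-1}$, and let $\calF_T$ be spanned by these and by $X_T$. The map $T\mapsto\calF_T$ is continuous. If $T$ is ill-founded, $\calF_T$ is totally geodesic for a product metric.

Conversely, suppose that $\calF_T$ is minimal for some metric. Let $\Xi$ be the leafwise volume form, extended by zero on the orthogonal complement. It is positive on the leaves, and by Rummler's formula \cite{Rum79}, $d\Xi$ vanishes whenever $p$ of its arguments are tangent to $\calF_T$. Averaging over $\T^{p-1}$ preserves both properties, so we may assume that $\Xi$ is invariant. Let $\alpha$ be the restriction of $\iota_{\partial_1}\cdots\iota_{\partial_{p-1}}\Xi$ to $\Sp^5\times\{0\}\times\{0\}$. By invariance, $d\alpha$ is the restriction of $\pm\iota_{\partial_1}\cdots\iota_{\partial_{p-1}}d\Xi$. Hence $\alpha$ or $-\alpha$ is characteristic for $X_T$, and $T$ is ill-founded by Theorem~\ref{th:Flows}.

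Both sets are therefore complete analytic. A set $\mathcal R$ as in the statement would make them coanalytic.
\end{proof}

\subsection{Tangent homologies}
Let $X$ be a vector field without zeros on a closed manifold, and let $\mathcal D$ be the space of one-currents with the weak topology. Define
\begin{align*}
\mathcal B_0(X)&=\{\beta\mapsto S(\iota_Xd\beta)\,:\,S\in\mathcal D\text{ has finite mass}\},\\
\mathcal C(X)&=\Big\{\beta\mapsto\int\beta(X)\,d\mathfrak m\,:\,\mathfrak m\text{ is a probability measure}\Big\}.
\end{align*}
The space $\mathcal B_0(X)$ contains the boundaries of the two-chains tangent to $X$. It has the same closure as these, since both have annihilator $\{\alpha:\iota_Xd\alpha=0\}$. Sullivan's theorem \cite{Sul78} states that $X$ is geodesible if and only if the closure of $\mathcal B_0(X)$ is disjoint from $\mathcal C(X)$.

In applications, one disproves geodesibility by exhibiting a sequence in $\mathcal B_0(X)$ that converges to an element of $\mathcal C(X)$. We show that this method is incomplete, however often it is iterated. For an ordinal $\gamma>0$, let $\mathcal B_\gamma(X)$ be the set of limits of sequences in $\bigcup_{\gamma'<\gamma}\mathcal B_{\gamma'}(X)$.

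\begin{theorem} \label{th:Sullivan}
For every countable ordinal $\gamma$, every neighborhood of the Hopf field of $\Sp^5$ contains a field $X$ that is not geodesible but satisfies $\mathcal B_\gamma(X)\cap\mathcal C(X)=\emptyset$.
\end{theorem}
\begin{proof}
Evaluation on a dense sequence of one-forms identifies $\mathcal D$ with a subset of $\R^\N$. This subset is the union of the compact sets $\mathcal D_r=\{S:|S(\beta)|\leq r\|\beta\|_{C^r}\text{ for all }\beta\}$. By the Banach--Steinhaus theorem, a sequence converges in $\mathcal D$ if and only if it lies in some $\mathcal D_r$ and converges in $\R^\N$. So the relation ``$S_j$ converges to $S$'' is Borel.

The sets $\{(T,S):S\in\mathcal B_0(X_T)\}$ and $\{(T,S):S\in\mathcal C(X_T)\}$ are $\sigma$-compact in $\Tr\times\R^\N$, because measures of bounded mass form a weakly compact set. Analytic sets are closed under countable unions, countable intersections, continuous preimages and projections. By transfinite induction, $\{(T,S):S\in\mathcal B_\gamma(X_T)\}$ is analytic, and hence so is
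\[\{T\in\Tr\,:\,\mathcal B_\gamma(X_T)\cap\mathcal C(X_T)\neq\emptyset\}.\]
This set consists of well-founded trees, since a characteristic form vanishes on $\mathcal B_\gamma$ and is positive on $\mathcal C$. The set of all well-founded trees is not analytic. So some well-founded tree $T$ lies outside the displayed set, and we take $X=X_T$.
\end{proof}

\section{Examples} \label{sec:Examples}

\subsection{Finite differentiability}
The first step of the hierarchy in Theorem~\ref{th:Sullivan} is realized by an explicit vector field.

\begin{proposition} \label{prop:Finite}
Let $T$ consist of the empty sequence and of all $(n_1,\dots,n_j)$ with $j\leq n_1$. The smooth field $X_T$ has a characteristic contact form of class $C^r$ for every finite $r$. Its orbits are thus geodesics of a $C^r$ metric for every $r$, but of no smooth metric. Furthermore, $\mathcal B_1(X_T)\cap\mathcal C(X_T)=\emptyset$.
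\end{proposition}
\begin{proof}
The tree is well-founded, so $X_T$ is not geodesible. For the word $\omega=0^j111\cdots$, the weights \eqref{Weights} satisfy $\pi(\omega|k)^{1/k}\to t_*2^{-j}$. For large $j$, Proposition~\ref{prop:Existence} gives a characteristic contact form of class $C^r$, and the proof of Lemma~\ref{lemma:Forms} gives a $C^r$ metric.

Suppose that $S_j\in\mathcal B_0(X_T)$ converges to $S\in\mathcal C(X_T)$. All $S_j$ lie in some $\mathcal D_r$ with $r\geq1$. Let $\alpha$ be a characteristic form of class $C^r$. The defining formula for $S_j$ extends continuously to $C^r$ forms and vanishes on $\alpha$. Hence $|S_j(\beta)|\leq r\|\beta-\alpha\|_{C^r}$ for every smooth $\beta$, and the same bound holds for $S$. Letting $\beta$ tend to $\alpha$ in $C^r$, we get $\int\alpha(X_T)\,d\mathfrak m=0$ for a probability measure $\mathfrak m$. This contradicts $\alpha(X_T)>0$.
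\end{proof}

\begin{remark}
Our results depend on working in the class $C^\infty$. For finite $r\geq1$, the Arzel\`a--Ascoli theorem shows that the fields with a characteristic form of class $C^{r,1}$ form a countable union of closed sets.
\end{remark}

\subsection{Other manifolds}
The construction can be placed inside a solid torus.

\begin{proposition} \label{prop:Other}
Let $M$ be a closed manifold of dimension $d\geq5$. Assume that some vector field on $M$ has a characteristic form $\alpha$ that is closed near an embedded circle, transverse to $\ker\alpha$ and with trivial normal bundle. Then the geodesible vector fields on $M$ form a complete analytic set.
\end{proposition}
\begin{proof}
After scaling $\alpha$, the circle has a neighborhood $\Sp^1\times B^{d-1}$ on which $\alpha=d\vartheta$, where $\vartheta$ is the angle on $\Sp^1$. There, $\alpha$ is characteristic for every field on which it is positive. Shrinking the neighborhood, we may thus assume that the field is $\partial_\vartheta$ on it. The ball $B^{d-1}$ contains a copy of $B^4\times\T^{d-5}$. By taking products with $\T^{d-5}$, it suffices to construct a continuous family of fields $Y_T$ without zeros on $\Sp^1\times B^4$ such that
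\begin{enumerate}[\rm (i)]
\item $Y_T=\partial_\vartheta$ near the boundary;
\item $Y_T$ has an invariant open set on which it is conjugate to $X_T|_U$, with $n=2$;
\item for ill-founded $T$, it has a characteristic form equal to $d\vartheta$ near the boundary.
\end{enumerate}
Indeed, by Theorem~\ref{th:Flows}~(b), the resulting field on $M$ is then geodesible exactly when $T$ is ill-founded.

Identify $\{s_2\leq\frac12\}\subseteq\Sp^5$ with $\Sp^3\times B^2$ by normalizing $(z_0,z_1)$. Then $Y=Z_0+Z_1$ and $\lambda=(\lambda_0+\lambda_1)/(1-s_2)$ are the Hopf field and the standard form of $\Sp^3$. For $s_2\geq\frac18$, the field $X_T$ equals $Z=Y+Z_2$, and the form of Proposition~\ref{prop:Existence} equals $\alpha_{\rm st}$. On $\frac18\leq s_2\leq\frac14$, interpolate from $\alpha_{\rm st}$ to $\lambda$ by a convex combination depending on $s_2$. The result is invariant and equals $1$ on $Z$, so it remains characteristic. On $\frac14\leq s_2\leq\frac38$, where the form is $\lambda$, cut off the term $Z_2$ of the field. We obtain a field on $\Sp^3\times B^2$ equal to $Y$ near the boundary. For ill-founded $T$, it has a characteristic form equal to $\lambda$ there.

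Next write $\Sp^1\times(B^4\setminus\{0\})=\Sp^3\times\Sp^1\times(0,1]$, with radial coordinate $\varrho$, and consider
\[Y'=f(\varrho)\,Y+g(\varrho)\,\partial_\vartheta,\qquad\alpha'=\zeta(\varrho)\,\lambda+(1-\zeta(\varrho))\,d\vartheta .\]
Let $(f,g,\zeta)$ pass smoothly through the values $(0,1,0)$, $(1,1,0)$, $(1,1,1)$, $(1,0,1)$ and back, changing one entry at a time and staying at each value on an interval. Then $\alpha'(Y')=1$ and $\iota_{Y'}d\alpha'=-(f-g)\,d\zeta=0$. The pair $(Y',\alpha')$ equals $(\partial_\vartheta,d\vartheta)$ near $\varrho=0$ and $\varrho=1$, and it equals $(Y,\lambda)$ on the product of $\Sp^3$ with an annulus. We obtain $Y_T$ by inserting the field constructed above over a disc in this annulus.
\end{proof}

\begin{example}
\begin{enumerate}[\rm (a)]
\item Proposition~\ref{prop:Other} applies to the torus $\T^d$, $d\geq5$, with a constant field. The proof of Theorem~\ref{th:Foliations} then goes through with $\T^5$ in place of $\Sp^5$. Its conclusions therefore hold on $\T^{p+q}$ for all $p\geq1$ and $q\geq4$.
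\item Every closed oriented manifold of odd dimension at least five carries a geodesible field built from an open book, see \cite{HaWa13} and \cite[Section~3]{Car21}. Outside a neighborhood of the binding, its characteristic form is the differential of the fibration over the circle. A meridian of the binding in this region satisfies the hypothesis of Proposition~\ref{prop:Other}. Geodesibility is thus complete analytic on all of these manifolds.
\end{enumerate}
\end{example}

\end{document}
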